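\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in,8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{url}
\usepackage[hidelinks]{hyperref}
\calclayout

\theoremstyle{definition}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{constr}[subsubsection]{Construction}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spm}{sp}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\bX}{\overline{X}}
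\newcommand{\tX}{\widetilde{X}}
\newcommand{\inv}{^{-1}}

\title[Huber's compactification and formal models]{Huber's compactification and formal models:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kobak's theorem that Huber's universal compactification of a quasi-compact, separated rigid space is the inverse limit of its formal models with compactified special fibers. The main step is to glue two schemes and apply Nagata's theorem to the result. Relative Riemann--Zariski spaces are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quasi-compact, separated rigid space $X$ over a non-archimedean field has a canonical compactification $\bX$, constructed by Huber \cite{Hub}. It is an adic space which is usually not of finite type, so it has no formal models in the sense of Raynaud. For $X$ itself, the relation with formal models is classical.

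\begin{thm}[{see \cite[Theorem 2.22]{Sch}, \cite[Chapter II]{FK}, \cite[Theorem 8.9]{Hbn}}]\label{thm:classical}
Let $\MM(X)$ be the category of admissible formal models of $X$. The specialization maps induce an isomorphism of locally ringed spaces
\[
(X,\Oh_X^+)\simeq\varprojlim_{\XX\in\MM(X)}(\XX,\Oh_\XX).
\]
\end{thm}

Kobak \cite{Kob} found the counterpart of this statement for $\bX$. Denote by $\MM(\bX)$ the category of pairs $(\XX,Y)$, where $\XX\in\MM(X)$ and $Y$ is a compactification of the special fiber $\XX_s$. Equip $Y$ with the sheaf $\Oh_{(\XX,Y)}$ of those functions on $\XX$ whose reduction extends to $Y$ (Definition~\ref{def:main}). The purpose of this article is to give a simpler proof of the following result.

\begin{thm*}[{\cite[Theorem 3.1.3]{Kob}; see Theorem \ref{thm:main}}]
There is a natural isomorphism of locally ringed spaces
\[
(\bX,\Oh_{\bX}^+)\simeq\varprojlim_{(\XX,Y)\in\MM(\bX)}(Y,\Oh_{(\XX,Y)}).
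\]
\end{thm*}

Here is the idea. Let $W\subset\bX$ be an open affinoid whose ring $\Oh^+(W)$ is generated by $f_1,\dots,f_n$. On a suitable model $\XX$, the set $W\cap X$ comes from an open $\UU\subset\XX$, and the $f_i$ define a morphism $\UU_s\to\mathbf{A}^n$. Compactify it to a proper morphism $V\to\mathbf{A}^n$ and glue $V$ to $\XX_s$ along $\UU_s$. The resulting scheme is separated, so it has a compactification $Y$. Then $W$ is exactly the preimage of $V\subset Y$, and the $f_i$ are sections over $V$. This one statement (Proposition~\ref{prop:key}) gives the injectivity of the comparison map, the comparison of topologies, and the comparison of sheaves.

The proof in \cite{Kob}, which is the only one we know of, relies on Temkin's theory of relative Riemann--Zariski spaces \cite{Tem}, on horizontal specializations in non-analytic adic spaces, and on lifting blow-ups from special fibers to formal models. We need none of these tools. Our inputs are Raynaud's theory, Huber's list of properties of $\bX$, the valuative criteria, and Nagata's theorem. The last is already needed to see that $\MM(\bX)$ is nonempty.

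The statement of the theorem and the comparison map are Kobak's. The description of the points of $\bX$ by valuation rings goes back to Huber and also underlies \cite{Kob}; in the form used here, it appears in \cite{Sol} and \cite{AHLS}. Maps from analytic adic spaces to schemes are studied systematically by Gaisin and Welliaveetil \cite{GW}. For valuation spaces of schemes, results in the spirit of Proposition~\ref{prop:key} are proved by blowing up in \cite[\S3]{Tem} and \cite[\S4]{Tak}, and gluing partial compactifications is a familiar device in proofs of Nagata's theorem \cite{Con}.

\subsection{Notation}
Let $K$ be a field complete for a valuation of rank one, with ring of integers $\Oh_K$ and residue field $\kappa$. A \emph{rigid space} is an adic space locally of finite type over $\Spa(K,\Oh_K)$. Throughout, $X$ is a quasi-compact, separated rigid space. It need not be reduced.

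For a point $x$ of an adic space, $k(x)$ is its residue field, $k(x)^+\subset k(x)$ is its valuation ring, and $\kappa(x)$ is the residue field of $k(x)^+$. If $|f(x)|\le1$, we write $\tilde f(x)$ for the image of $f$ in $\kappa(x)$.

A \emph{variety} is any separated scheme of finite type over $\kappa$, possibly reducible or non-reduced. A \emph{compactification} of a variety is a schematically dense open immersion into a proper $\kappa$-scheme. The special fiber of a formal $\Oh_K$-scheme $\XX$ is $\XX_s=\XX\otimes_{\Oh_K}\kappa$.

\section{Preliminaries}

This section lists the standard facts that we use.

\subsection{Formal models and the specialization map}\label{ss:models}
The category $\MM(X)$ is a nonempty cofiltered poset, and $\XX_s$ is a variety for every $\XX\in\MM(X)$ \cite[Theorem 4.1, Proposition 4.7]{BL}. Each model has a specialization morphism of locally ringed spaces $\spm\colon(X,\Oh_X^+)\to(\XX,\Oh_\XX)$, compatible with morphisms of models. It has the following properties.
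\begin{enumerate}
\item[(M1)] If $\UU=\Spf\sA$ is an affine open of $\XX$, then $\spm\inv(\UU)=\Spa(A,A^+)$, where $A=\sA\otimes_{\Oh_K}K$ and $A^+$ is the integral closure of $\sA$ in $A$. On this set, $\spm(x)=\{a\in\sA:|a(x)|<1\}$. In particular, $\spm$ is quasi-compact and $\Oh_\XX\to\spm_*\Oh_X^+$ is injective.
\item[(M2)] The map $\spm$ is surjective \cite[Proposition II.3.1.5]{FK}.
\item[(M3)] Given a quasi-compact open $U\subset X$ and $f_1,\dots,f_n\in\Oh_X^+(U)$, there are a model $\XX$ and an open $\UU\subset\XX$ with $U=\spm\inv(\UU)$ and $f_1,\dots,f_n\in\Oh_\XX(\UU)$. This follows from Theorem~\ref{thm:classical} by quasi-compactness.
\end{enumerate}

\subsection{Huber's compactification and its points}

\begin{thm}[{\cite[Theorem 5.1.5]{Hub}}]\label{thm:huber}
The universal compactification $j\colon X\to\bX$ over $\Spa(K,\Oh_K)$ exists, and:
\begin{enumerate}[(a)]
\item $\bX$ is partially proper, so in particular separated and locally of $^+$weakly finite type;
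\item $j$ is a quasi-compact open immersion;
\item every point of $\bX$ has a generalization in $X$;
\item $\Oh_{\bX}\simeq j_*\Oh_X$.
\end{enumerate}
\end{thm}

Let $W=\Spa(A,A^+)\subset\bX$ be an open affinoid, with $A=\Oh_{\bX}(W)$. We say that a subset $E\subset A^+$ \emph{generates} $A^+$ if $A^+$ is the integral closure of $\Oh_K[E\cup A^{\circ\circ}]$ in $A$. We call $W$ \emph{basic} if $A^+$ has a finite generating set. By (a), basic affinoids cover $\bX$. A rational subset of a basic affinoid is basic: add the defining fractions to $E$. So basic affinoids form a basis of the topology of $\bX$.

Every $x\in\bX$ has a unique generalization $\eta$ of rank one, and $\eta\in X$ by (b) and (c). The field $k(x)$ is dense in $k(\eta)$, and $k(x)^+=D\cap k(x)$ for a unique valuation ring $D$ of $k(\eta)$ with $\Oh_K\subset D\subset k(\eta)^+$; see \cite[\S1.1]{Hub}. By the valuative criterion of partial properness \cite[1.3.9, 1.3.10]{Hub}, every such $D$ comes from exactly one specialization $x$ of $\eta$. The rings $D$ are the preimages in $k(\eta)^+$ of the valuation rings of $\kappa(\eta)$ containing $\kappa$. We may therefore identify
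\[
\bX=\{(\eta,R):\ \eta\in X\text{ of rank one},\ R\supset\kappa\text{ a valuation ring of }\kappa(\eta)\}.
\]
If $x=(\eta,R)$ and $f$ is a function near $x$ with $|f(\eta)|\le1$, then
\begin{equation}\label{eq:val}
|f(x)|\le1\iff\tilde f(\eta)\in R,\qquad\qquad |f(x)|<1\iff\tilde f(\eta)\in\mathfrak m_R.
\end{equation}
Every generalization of $(\eta,R)$ has the form $(\eta,R')$ with $R\subset R'$.

\begin{lemma}\label{lem:affinoid}
Let $W=\Spa(A,A^+)\subset\bX$ be an open affinoid, and let $E$ generate $A^+$. A point $(\eta,R)$ lies in $W$ if and only if $\eta\in W$ and $\tilde f(\eta)\in R$ for all $f\in E$.
\end{lemma}
\begin{proof}
The condition is necessary by \eqref{eq:val}, since open sets are stable under generalization. Suppose that it holds. The map $A^+\to\kappa(\eta)$ kills $A^{\circ\circ}$ and $R$ is integrally closed, so $A^+$ maps into $R$. Thus $A^+$ maps into the preimage $D\subset k(\eta)^+$ of $R$. The valuation rings $D$ and $k(\eta)^+$ define the same topology on $k(\eta)$, so $D$ gives a continuous valuation on $A$ bounded by $1$ on $A^+$. This is a point of $W$, and its associated pair is $(\eta,R)$.
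\end{proof}

\subsection{Varieties and spectral spaces}
We use two classical results of algebraic geometry.
\begin{itemize}
\item \emph{Nagata's theorem} \cite[Theorem 4.1]{Con}: every variety has a compactification. It follows that a morphism of varieties $T\to S$ factors as a schematically dense open immersion $T\to V$ followed by a proper morphism $V\to S$. Indeed, take for $V$ the schematic image of $T$ in $\overline T\times S$, where $\overline T$ is a compactification of $T$.
\item \emph{Chevalley's theorem} \cite[Tag 00IA]{Stacks}: a homomorphism from a local ring $\Lambda$ to a field $L$ factors through a local homomorphism $\Lambda\to R$, for some valuation ring $R$ of $L$.
\end{itemize}
Quasi-compact, quasi-separated adic spaces are spectral. We need the following facts from \cite[Tags 08YF and 0A2U]{Stacks}.
\begin{enumerate}
\item[(S1)] In a spectral space, a filtered family of nonempty quasi-compact open sets has a common point.
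\item[(S2)] A cofiltered limit of the underlying spaces of varieties is spectral. The preimages of open sets under the projections are quasi-compact and form a basis.
\item[(S3)] The image of a closed set under a quasi-compact continuous map of spectral spaces is closed as soon as it is stable under specialization.
\end{enumerate}

\section{Compactifications through formal models}

\subsection{Statement of the theorem}

\begin{definition}[{\cite[Definition 3.1.1]{Kob}}]\label{def:main}
The objects of $\MM(\bX)$ are the pairs $\alpha=(\XX,Y)$, where $\XX\in\MM(X)$ and $i\colon\XX_s\to Y$ is a compactification. A morphism $(\XX',Y')\to(\XX,Y)$ is a morphism of models together with an extension of $\XX'_s\to\XX_s$ to a morphism $Y'\to Y$. On $Y$ we consider the sheaf
\[
\Oh_\alpha=\Oh_{(\XX,Y)}=i_*\Oh_\XX\times_{i_*\Oh_{\XX_s}}\Oh_Y.
\]
\end{definition}

By schematic density, $\Oh_\alpha(V)$ is the subring of $\Oh_\XX(V\cap\XX_s)$ consisting of the functions whose reduction extends to $V$, and the extension is unique. If this extension is a unit, then the function vanishes nowhere on $V\cap \XX_s$, and its inverse lies in $\Oh_\alpha(V)$. Hence the stalks of $\Oh_\alpha$ are local rings, with local maps to the stalks of $\Oh_Y$. So the spaces $(Y,\Oh_\alpha)$ form a diagram of locally ringed spaces.

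The category $\MM(\bX)$ is a nonempty cofiltered poset, by the usual argument. It is nonempty by Nagata's theorem, and it has no distinct parallel arrows by schematic density and separatedness. To dominate $(\XX_1,Y_1)$ and $(\XX_2,Y_2)$, choose a model $\XX$ dominating both $\XX_i$ and a compactification $Y_0$ of $\XX_s$, and take the schematic image of the immersion $\XX_s\to Y_0\times Y_1\times Y_2$.

The limit of our diagram is therefore the topological space $\tX=\varprojlim Y$, with projections $\pr_\alpha\colon\tX\to Y$, equipped with the sheaf $\Oh_{\tX}=\varinjlim\pr_\alpha\inv\Oh_\alpha$.

\begin{thm}\label{thm:main}
For every quasi-compact, separated rigid space $X$, there is a natural isomorphism of locally ringed spaces
\[
\varphi\colon(\bX,\Oh^+_{\bX})\xrightarrow{\ \sim\ }(\tX,\Oh_{\tX}).
\]
\end{thm}

We define $\varphi$ on points in Construction~\ref{const:center}. The theorem is the combination of Propositions~\ref{prop:homeo} and~\ref{prop:sheaves}, both of which are deduced from Proposition~\ref{prop:key}.

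\subsection{Comparison of topological spaces}

\begin{constr}\label{const:center}
Let $\UU$ be an open subset of a model $\XX$, and let $g\colon\UU_s\to Z$ be a morphism of varieties. We say that $x=(\eta,R)\in\bX$ \emph{has a center on $Z$} if $\spm(\eta)\in\UU$ and the composite
\[
\Spec\kappa(\eta)\xrightarrow{\ \spm\ }\UU_s\xrightarrow{\ g\ }Z
\]
extends to $\Spec R\to Z$. The extension is unique because $Z$ is separated. The image of the closed point is the \emph{center} of $x$. Thus $z\in Z$ is the center of $x$ exactly when $g(\spm(\eta))$ is defined and specializes to $z$, and the resulting map $\Oh_{Z,z}\to\kappa(\eta)$ is a local homomorphism into $R$. A morphism $Z\to Z'$ takes centers to centers.

Let $\alpha=(\XX,Y)\in\MM(\bX)$. Since $Y$ is proper, every $x\in\bX$ has a center on $Y$, which we denote by $\spm_\alpha(x)$. These centers are compatible as $\alpha$ varies, so they define a map of sets
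\[
\varphi\colon\bX\to\tX,\qquad \pr_\alpha\circ\varphi=\spm_\alpha.
\]
For an open $V\subset Y$, we have $\spm_\alpha(x)\in V$ if and only if $x$ has a center on $V$ with respect to the inclusion $V\cap\XX_s\to V$.
\end{constr}

\begin{lemma}\label{lem:center}
Let $g\colon\UU_s\to Z$ be as above.
\begin{enumerate}[(i)]
\item A point $x\in\bX$ has a center on $\UU_s$ if and only if $x\in\spm\inv(\UU)\subset X$. The center is then $\spm(x)$. In particular, each $\spm_\alpha$ extends $\spm$.
\item Every point $z$ in the closure of $g(\UU_s)$ is the center of some $x\in\bX$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $\Spec R$ is local, we may assume that $\UU=\Spf\sA$. Then $x=(\eta,R)$ has a center on $\UU_s$ if and only if $\eta\in\spm\inv(\UU)$ and $\sA\to\kappa(\eta)$ lands in $R$. By (M1) and Lemma~\ref{lem:affinoid} with $E=\sA$, this means that $x\in\spm\inv(\UU)$. The center is the preimage of $\mathfrak m_R$, which is $\spm(x)$ by \eqref{eq:val}.

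(ii) Since $\UU_s$ has finitely many irreducible components, $z$ is a specialization of $g(u)$ for some $u\in\UU_s$. By (M2), choose a point of $X$ above $u$, and let $\eta$ be its generalization of rank one. Then $\spm(\eta)\in\UU$ and $g(\spm(\eta))$ specializes to $z$. Chevalley's theorem applied to $\Oh_{Z,z}\to\kappa(\eta)$ gives a ring $R$ such that $(\eta,R)$ has center $z$.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:key}
Let $W\subset\bX$ be a basic affinoid, and let $f_1,\dots,f_n$ generate $\Oh^+_{\bX}(W)$. There exist $\alpha=(\XX,Y)\in\MM(\bX)$ and an open $V\subset Y$ such that
\[
W=\spm_\alpha\inv(V)\qquad\text{and}\qquad f_1|_{W\cap X},\dots,f_n|_{W\cap X}\in\Oh_\alpha(V).
\]
\end{prop}
\begin{proof}
The open set $W\cap X$ is quasi-compact by Theorem~\ref{thm:huber}(b). By (M3), there are a model $\XX$ and an open $\UU\subset\XX$ such that $W\cap X=\spm\inv(\UU)$ and the $f_i$ restrict to elements of $\Oh_\XX(\UU)$. Their reductions define a morphism $\UU_s\to\mathbf A^n_\kappa$. By Nagata's theorem it factors as
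\[
\UU_s\hookrightarrow V\to\mathbf A^n_\kappa,
\]
where the first arrow is a schematically dense open immersion and the second is proper.

By properness, a point $x=(\eta,R)$ has a center on $V$ if and only if it has one on $\mathbf A^n_\kappa$. The latter means that $\eta\in W$ and $\tilde f_i(\eta)\in R$ for all $i$. So Lemma~\ref{lem:affinoid} gives
\begin{equation}\label{eq:W}
x\text{ has a center on }V\iff x\in W.
\end{equation}

We claim that the diagonal immersion $\delta\colon\UU_s\to V\times\XX_s$ is closed. Let $z$ lie in the closure of its image. By Lemma~\ref{lem:center}(ii), $z$ is the center of some $x\in\bX$. Projecting to the two factors, we see that $x$ has a center on $V$ and a center on $\XX_s$. Hence $x\in W$ by \eqref{eq:W}, and $x\in X$ by Lemma~\ref{lem:center}(i). Thus $x\in W\cap X=\spm\inv(\UU)$, so $x$ has the center $\spm(x)$ on $\UU_s$. Centers are unique, so $z=\delta(\spm(x))$. This proves the claim.

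By the claim, the scheme
\[
Z=V\cup_{\UU_s}\XX_s
\]
obtained by gluing $V$ and $\XX_s$ along $\UU_s$ is separated, hence a variety. Let $Y$ be a compactification of $Z$. Since $\XX_s$ is schematically dense in $Z$, it is schematically dense in $Y$. So $\alpha=(\XX,Y)$ belongs to $\MM(\bX)$, and $V$ is an open subset of $Y$ with $V\cap\XX_s=\UU_s$. Now \eqref{eq:W} says that $W=\spm_\alpha\inv(V)$. Finally, the reduction of $f_i$ extends to $V$ as the $i$-th coordinate of $V\to\mathbf A^n_\kappa$, so $f_i|_{W\cap X}\in\Oh_\alpha(V)$.
\end{proof}

\begin{rmk}
For example, let $X$ be the closed unit disc with coordinate $T$ and its standard model, and let $W=\{|T|\ge1\}\subset\bX$. Then $\Oh^+(W)$ is generated by $1/T$. The proof glues $V=\Spec\kappa[1/T]$ to $\XX_s=\Spec\kappa[T]$ and produces $Y=\mathbf P^1_\kappa$.
\end{rmk}

\begin{prop}\label{prop:homeo}
The map $\varphi\colon\bX\to\tX$ is a homeomorphism.
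\end{prop}
\begin{proof}
\emph{Injectivity.} By Proposition~\ref{prop:key} and (S2), every basic affinoid is the preimage under $\varphi$ of a quasi-compact open subset of $\tX$. Basic affinoids form a basis of the $T_0$ space $\bX$, so $\varphi$ is injective.

\emph{Surjectivity.} Let $(y_\alpha)\in\tX$. Consider the sets $\spm\inv(V\cap\XX_s)\subset X$, where $\alpha=(\XX,Y)$ runs through $\MM(\bX)$ and $V\subset Y$ through the open neighborhoods of $y_\alpha$. They form a filtered family of quasi-compact open sets. They are nonempty by (M2), since $\XX_s$ is dense in $Y$. By (S1) they have a common point, and its generalization $\eta$ of rank one is a common point too. This means that $\spm_\alpha(\eta)$ specializes to $y_\alpha$ for every $\alpha$. We obtain a homomorphism
\[
\Lambda=\varinjlim_{\alpha=(\XX,Y)}\Oh_{Y,y_\alpha}\longrightarrow\kappa(\eta).
\]
The transition maps are local, so $\Lambda$ is a local ring and the maps $\Oh_{Y,y_\alpha}\to\Lambda$ are local. By Chevalley's theorem, $\Lambda$ maps locally into a valuation ring $R$ of $\kappa(\eta)$. Then $\varphi(\eta,R)=(y_\alpha)$.

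\emph{Topology.} Let $\psi\colon\tX\to\bX$ be the inverse of $\varphi$. By the first paragraph, the preimage under $\psi$ of a basic affinoid is quasi-compact and open. So $\psi$ is continuous and quasi-compact. In particular $\bX=\psi(\tX)$ is quasi-compact and, being separated, it is spectral.

It remains to show that $\psi$ is closed. Suppose that $x'=(\eta,R')$ specializes to $x=(\eta,R)$. Then $R\subset R'$, so for each $\alpha=(\XX,Y)$ the morphism $\Spec R'\to Y$ factors through $\Spec R\to Y$. Hence $\spm_\alpha(x')$ specializes to $\spm_\alpha(x)$ for all $\alpha$, that is, $\varphi(x')$ specializes to $\varphi(x)$. For a closed subset $C\subset\tX$, the set $\psi(C)=\varphi\inv(C)$ is therefore stable under specialization, and it is closed by (S3).
\end{proof}

\subsection{Comparison of structure sheaves}
Let $\alpha=(\XX,Y)\in\MM(\bX)$, let $V\subset Y$ be open, and put $W=\spm_\alpha\inv(V)$. This set is open by Proposition~\ref{prop:homeo}, and $W\cap X=\spm\inv(V\cap\XX_s)$. By (M1) and Theorem~\ref{thm:huber}(d), we have inclusions
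\[
\Oh_\alpha(V)\subset\Oh_X^+(W\cap X)\subset\Oh_X(W\cap X)=\Oh_{\bX}(W).
\]
Let $f\in\Oh_\alpha(V)$ and $x=(\eta,R)\in W$. The reduction of $f$ extends to a function on $V$, and the pullback of this function along $\Spec R\to V$ is $\tilde f(\eta)$. Hence $\tilde f(\eta)\in R$, and $|f(x)|\le1$ by \eqref{eq:val}. We have shown that
\begin{equation}\label{eq:incl}
\Oh_\alpha(V)\subset\Oh^+_{\bX}\bigl(\spm_\alpha\inv(V)\bigr).
\end{equation}
These inclusions are compatible with changing $\alpha$ and $V$, because all the maps involved are restrictions of functions on $X$. They define a morphism $\varphi\inv\Oh_{\tX}\to\Oh^+_{\bX}$.

\begin{prop}\label{prop:sheaves}
The morphism $\varphi\inv\Oh_{\tX}\to\Oh^+_{\bX}$ is an isomorphism.
\end{prop}
\begin{proof}
Let $x\in\bX$. As $(\alpha,V)$ runs through the pairs with $\spm_\alpha(x)\in V$, the sets $\spm_\alpha\inv(V)$ run through a basis of neighborhoods of $x$. So the map on stalks at $x$ is the filtered colimit of the inclusions \eqref{eq:incl}, and it is injective.

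Any germ in $\Oh^+_{\bX,x}$ is represented by a section $f\in\Oh^+_{\bX}(W)$ on a basic affinoid $W\ni x$. Add $f$ to a finite generating set of $\Oh^+_{\bX}(W)$. Proposition~\ref{prop:key} then gives $(\alpha,V)$ with $W=\spm_\alpha\inv(V)$ and $f\in\Oh_\alpha(V)$. So the map on stalks is surjective.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Closing remarks}
\begin{enumerate}
\item The isomorphism $\varphi$ involves no choices. By Lemma~\ref{lem:center}(i), it extends the isomorphism of Theorem~\ref{thm:classical}. It is also functorial. The extension of a morphism $h\colon X\to X'$ to the compactifications sends $(\eta,R)$ to $(h(\eta),R\cap\kappa(h(\eta)))$. So the maps $\spm_\alpha$ commute with any morphism of compactified models lying over $h$, and on functions all the maps are given by pullback along $h$.
\item The map $\varphi$ agrees with that of \cite[Construction 3.2.1]{Kob}. There, the center of $x=(\eta,R)$ is computed from the most special generalization $x_0=(\eta,R_0)$ of $x$ lying in $X$, using the valuation ring $R/\mathfrak m_{R_0}$ of $\kappa(x_0)$. The resulting morphism $\Spec(R/\mathfrak m_{R_0})\to Y$ is the restriction of our $\Spec R\to Y$ to a closed subscheme, so the two centers coincide.
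\end{enumerate}

\end{document}
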